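\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Tbin}{\mathbb{T}_2}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spl}{\,|\,}
\DeclareMathOperator{\maj}{maj}
\newcommand{\pstep}[1]{\par\smallskip\emph{#1}\ }

\title[Binary algebraic measure trees and half-spaces]{Compactness of the space of binary algebraic measure trees via half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

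\begin{abstract}
L\"ohr and Winter proved that the topologies defined by sampling shapes, subtree masses and distances agree on the space of binary algebraic measure trees, and that this space is compact and metrizable. Their argument passes through triangulations of the circle. We give a short proof which starts from the axioms of an algebraic tree.

A lemma about five points shows that the medians of a random sample of size $n$ miss a random interval with probability at most $4/(n+1)$, in every tree. Recording on which side of these medians a point lies turns a binary measure tree into a probability measure on a Cantor cube. Weak limits of such measures are again trees. The same estimate shows that a tree is determined by its sample shapes, and that these can be read off from distances.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large trees can be compared by drawing a few points at random and looking at the configuration they span. L\"ohr and Winter \cite{LW} developed this idea for trees without edge lengths. Their \emph{algebraic measure trees} retain only a sampling measure and the map which sends three points to the place where the paths between them meet. The central result of \cite{LW} says that the binary ones form a compact space, on which three ways of sampling give the same topology. This space has since carried the diffusion limits of several Markov chains on cladograms \cite{LMW,NW}. Our aim is a short and self-contained proof of that result. We begin with the definitions from \cite{LW} that are needed to state it.

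\begin{definition}[algebraic tree]
An \emph{algebraic tree} is a non-empty set $T$ with a map $c\colon T^3\to T$ such that, for all $x,y,z,w\in T$,
\begin{enumerate}[\bf(BPM1)]
\item $c(x,y,z)$ does not depend on the order of the arguments,
\item $c(x,y,y)=y$,
\item $c(x,y,c(x,y,z))=c(x,y,z)$,
\item $c(x,y,z)\in\{c(x,y,w),\,c(x,z,w),\,c(y,z,w)\}$.
\end{enumerate}
We call $c(x,y,z)$ the \emph{median} of $x,y,z$. A \emph{subtree} is a non-empty subset closed under $c$, and a \emph{homomorphism} is a map which preserves medians.
\end{definition}

Intervals are defined by $[x,y]:=\{v: c(x,y,v)=v\}$ and $[x,y):=[x,y]\setminus\{y\}$. For $x\ne v$, the set
\[
 \Sub_v(x):=\{y\in T: v\notin[x,y]\}
\]
is the \emph{component} of $x$ at $v$. The \emph{degree} of $v$ is the number of components at $v$. Points of degree at most one are \emph{leaves}, points of degree at least three are \emph{branch points}, and $T$ is \emph{binary} if no degree exceeds three. We give $T$ the topology generated by the components. The tree is \emph{order separable} if some countable set $D$ meets $[x,y)$ whenever $x\neq y$.

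\begin{definition}[the space $\Tbin$]\label{d:amt}
An \emph{algebraic measure tree} $(T,c,\mu)$ is an order separable algebraic tree with a Borel probability measure $\mu$. An \emph{embedding} of $(T,c,\mu)$ in $(T',c',\mu')$ is an injective measurable homomorphism $f\colon A\to T'$, defined on a Borel subtree $A$ with $\mu(A)=1$, such that $f_*\mu=\mu'$. \emph{Equivalence} is the equivalence relation generated by embeddings. The space $\Tbin$ consists of the equivalence classes of binary algebraic measure trees in which every atom of $\mu$ is a leaf. When we write $(T,c,\mu)\in\Tbin$, we mean a representative of this kind.
\end{definition}

\begin{remark}[on equivalence]
In \cite[Definition~3.2]{LW}, equivalence is expressed by a measure preserving isomorphism between subtrees of full measure. For trees in $\Tbin$ whose Borel $\sigma$-algebras are standard, Proposition~\ref{p:reconstruction} produces exactly such an isomorphism, and its proof shows that every class contains such a tree. For other trees one has to allow subtrees of full \emph{outer} measure, as Definition~\ref{d:amt} does. For example, no sample distinguishes $[0,1]$ from a subset of inner measure zero and outer measure one which carries the trace of Lebesgue measure. These two trees are also identified in \cite[Example~3.4]{LW}.
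\end{remark}

A \emph{sample} is a sequence $V_1,V_2,\ldots$ of independent points with law $\mu$. Each of the following topologies on $\Tbin$ is the coarsest one for which the law of a certain statistic of $(V_1,\ldots,V_m)$ is weakly continuous for every $m$.

\begin{itemize}
\item For the \emph{sample shape topology}, the statistic is the shape. An \emph{$m$-labelled cladogram} is a finite graph-theoretic tree whose inner vertices have degree three, with a surjection from $\{1,\ldots,m\}$ onto its leaves. If $u_1,\ldots,u_m$ are not branch points, their \emph{shape} is the cladogram with leaf set $\{u_1,\ldots,u_m\}$ and labelling $i\mapsto u_i$ for which the identity on the leaves extends to a homomorphism into $T$. It arises from the finite tree of medians of the $u_i$ by moving each $u_i$ of degree two to the end of a new pendant edge.

\item For the \emph{sample subtree-mass topology}, it is the array of the numbers $\eta(V_i,V_j,V_k)$ with $i,j,k\le m$ distinct. Here $\eta(x,y,z):=\mu(\Sub_{c(x,y,z)}(x))$ if $c(x,y,z)\ne x$, and $\eta(x,y,z):=0$ otherwise.

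\item For the \emph{bpdd-Gromov-weak topology}, it is the matrix $(r(V_i,V_j))_{i,j\le m}$ of branch point distribution distances
\[
 r(x,y):=\nu([x,y])-\tfrac12\nu(\{x\})-\tfrac12\nu(\{y\}),\qquad\text{where }\nu:=c_*\mu^{\otimes3}.
\]
This is the Gromov-weak topology of \cite{GPW} for the pseudometric $r$.
\end{itemize}

\begin{theorem}[equivalence of topologies and compactness; {\cite[Theorem~3]{LW}}]\label{t:main}
The three topologies above are equal, and they make $\Tbin$ a compact metrizable space.
\end{theorem}

The proof in \cite{LW} codes trees by sub-triangulations of the circle. It needs metric representations of algebraic trees, an extension theorem for measures on trees, the compactness of the space of sub-triangulations, the surjectivity and continuity of the coding map, and a Glivenko--Cantelli bound that is uniform over all trees. We use none of these, and we do not reprove them.

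Our proof rests on one estimate (Proposition~\ref{p:hit}): the medians of $n$ sampled points miss the interval between two further sampled points with probability at most $4/(n+1)$. In a binary tree, the components at these medians are therefore a bounded number of sets which determine the shape of a new sample, up to an error that is small uniformly in the tree. The indicator functions of these sets map the tree to a Cantor cube, and turn $c$ into the coordinatewise majority. Compactness then comes from the compactness of the set of probability measures on the cube. Besides textbook probability, we use only two classical facts on images of Borel sets, which are stated before Proposition~\ref{p:reconstruction}.

\medbreak\noindent{\bf Related work. }
The coding of trees by triangulations goes back to Aldous \cite{Ald}. Nussbaumer, Tran and Winter \cite{NTW} extend Theorem~\ref{t:main} to two-level measures, again by means of triangulations. Representations by sampling are known for exchangeable hierarchies (Forman, Haulk and Pitman \cite{FHP}) and for ordered binary trees (Evans, Gr\"ubel and Wakolbinger \cite{EGW}). Gerstenberg \cite{Ger} describes limits of ordered trees by compact subsets of a triangle.

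Several of our tools are borrowed. Describing a median algebra by its half-spaces is classical, see \cite{Rol}. The tree $T_\lambda$ of Lemma~\ref{l:tree} is a countable version of Buneman's tree of a compatible split system \cite{Bun}. That quartets determine a cladogram is a basic fact of phylogenetics \cite[Chapter~6]{SS}. Coding a point by its relations to a sample is familiar from Gromov's reconstruction theorem \cite{Gro} and from the binary arrays of \cite{FHP}. The passage from Lemma~\ref{l:five} to Proposition~\ref{p:hit} is the leave-one-out argument of learning theory \cite{HLW}. From \cite{LW} we keep the final step, which compares a compact topology with coarser Hausdorff ones, and the idea of estimating masses and distances from a larger sample. Lemma~\ref{l:embed} is modelled on \cite[Proposition~3.8]{LW}. What we add is the five-point estimate and the way it combines these tools.

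\medbreak\noindent{\bf Outline. }
In Section~\ref{S:half} we introduce half-spaces and replace shapes by lists of equalities and quartet splits. Section~\ref{S:hit} contains the main estimate. In Section~\ref{S:cube} we construct the coding and show that the sample shape topology is compact and Hausdorff. In Section~\ref{S:topo} we compare the three topologies and finish the proof.

\section{Half-spaces and splits}\label{S:half}

In this section we derive from the axioms the facts about trees that we need. Subsection~\ref{s:half} is purely algebraic, and Subsection~\ref{s:pattern} deals with samples.

\subsection{Half-spaces}\label{s:half}
Let $(T,c)$ be an algebraic tree.

\begin{definition}[half-space]
A set $H\subseteq T$ is a \emph{half-space} if $c(x,y,z)\in H$ holds exactly when at least two of the three arguments lie in $H$. It \emph{separates} two points if it contains exactly one of them. Two sets \emph{cross} if they cut $T$ into four non-empty parts.
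\end{definition}

Complements of half-spaces are half-spaces, and so are their preimages under homomorphisms.

\begin{lemma}[components are half-spaces]\label{l:half}
\begin{enumerate}[(i)]
\item For all $x,y,z$ we have $[x,z]\subseteq[x,y]\cup[y,z]$. Hence the components at $v$ partition $T\setminus\{v\}$.
\item Every component is a half-space.
\item No two half-spaces cross.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i)} Let $v=c(x,z,v)$. By (BPM4), $v$ equals $c(x,y,v)$, $c(y,z,v)$ or $c(x,y,z)$. In the last case $v\in[x,y]$ by (BPM3).

\pstep{(ii)} We first claim that if $w\in[x,y]$ and $w\ne v$, then $x$ or $y$ lies in $\Sub_v(w)$. Otherwise $c(v,w,x)=c(v,w,y)=v$, so (BPM4) forces $w=c(x,y,w)=c(x,y,v)$. Then (BPM3) gives $c(v,w,x)=w$, a contradiction.

Now let $w=c(x,y,z)$, which lies in $[x,y]\cap[x,z]\cap[y,z]$ by (BPM3), and let $S$ be a component at $v$. If $w\in S$, the claim puts a point of each of the three pairs in $S$, so two of $x,y,z$ lie in $S$. Conversely, if $x,y\in S$, then $v\notin[x,y]$. So $w\neq v$, and the claim gives $w\in S$.

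\pstep{(iii)} Suppose two half-spaces cross, and choose a point in each of the four parts. The median of any three of these points lies in the part opposite to the omitted one. So the four medians are distinct, which contradicts (BPM4).
\end{proof}

The following statements are immediate from the lemma and the definitions.
\begin{enumerate}[\bf(H1)]
\item $v\notin[x,y]$ if and only if some half-space contains $x$ and $y$ but not $v$. In particular, half-spaces separate points, and a half-space which contains $x$ but not $v$ lies in $\Sub_v(x)$.
\item For $x\neq y$, we have $v\in[x,y]$ if and only if some component at $v$ separates $x$ from $y$.
\item $c(x,y,z)=v$ if and only if no component at $v$ contains two of $x,y,z$.
\item $[x,v)\subseteq\Sub_v(x)$ for $x\ne v$.
\end{enumerate}

We say that the \emph{split} $xy\spl zw$ holds if some half-space contains the two points on one side of the bar and neither point on the other side. Such a half-space \emph{witnesses} the split. The majority rule shows that, for every half-space $H$,
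\begin{equation}\label{e:maj}
 H\text{ separates }c(x,y,z)\text{ from }c(x,y,w)
 \quad\Longleftrightarrow\quad
 H\text{ witnesses }xz\spl yw\text{ or }xw\spl yz .
\end{equation}

\begin{lemma}[splits]\label{l:split}
Let $x,y,z,w\in T$.
\begin{enumerate}[(i)]
\item At most one of $xy\spl zw$, $xz\spl yw$, $xw\spl yz$ holds. None holds if and only if all four triples have the same median.
\item If $xy\spl zw$, then $p:=c(x,y,z)=c(x,y,w)$ and $q:=c(x,z,w)=c(y,z,w)$ are distinct, and the witnesses are the half-spaces that separate $p$ from $q$.
\item Let $v=c(x,y,z)$. The set $\{w: wx\spl yz\}$ equals $\Sub_v(x)$ if $x\neq v$, and is empty if $x=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Witnesses of two different splits would cross. The rest of (i) and (ii) follows from \eqref{e:maj}, because half-spaces separate points. For (iii), a half-space which contains $w,x$ and neither $y$ nor $z$ omits $v$. Thus $x\ne v$ and $w\in\Sub_v(x)$ by (H1). Conversely, if $x\neq v$, then $\Sub_v(x)$ contains neither $y$ nor $z$ by (H3).
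\end{proof}

We call $[p,q]$ the \emph{central interval} of the split. By (H2), it consists of the points at which some component is a witness. Lemma~\ref{l:split} also gives
\begin{equation}\label{e:splitmed}
 xy\spl zw\quad\Longleftrightarrow\quad c(x,y,z)=c(x,y,w)\ne c(x,z,w).
\end{equation}

\subsection{Samples and their patterns}\label{s:pattern}

\begin{lemma}[countability]\label{l:count}
An order separable tree has a countable family $\D$ of components which separates points and generates the Borel $\sigma$-algebra. It has only countably many branch points.
\end{lemma}

\begin{proof}
Let $D$ be as in the definition of order separability, and let $\D$ consist of the sets $\Sub_d(d')$ with $d\neq d'$ in $D$. Given $x\neq z$, choose $d\in D\cap[x,z)$ and $d'\in D\cap[z,d)$. Then $\Sub_d(d')$ contains $z$ by (H4), and omits $x$ because $d\in[x,z]$. So it lies in $\Sub_x(z)$ by (H1). Thus $\D$ separates points and is a countable subbase of the topology. By (H4), every component meets $D$, so by (H3) every branch point is the median of three points of $D$.
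\end{proof}

Since the members of $\D$ are half-spaces, $c$ is measurable for the product $\sigma$-algebra. The diagonal is measurable too, and hence so are the relations $v\in[x,y]$ and $xy\spl zw$.

The \emph{pattern} $Q(u)$ of a finite or infinite sequence $u$ in $T$ records which of the equalities $u_i=u_j$ hold, and which of the splits $u_iu_j\spl u_ku_l$ with \emph{distinct} indices hold. The \emph{pattern laws} of an algebraic measure tree are the laws of $Q(V_1,\ldots,V_m)$, $m\in\N$. An embedding sends a sample to a sample. By \eqref{e:splitmed} and Lemma~\ref{l:split}(iii), it preserves patterns, $\eta$ and $r$. So the laws of all these statistics depend only on the equivalence class.

Call a sequence $u$ in a binary tree \emph{generic} if no entry is a branch point and every repeated entry is a leaf. For generic $u$,
\begin{equation}\label{e:deg}
 \text{a point which occurs $t\ge0$ times in $u$ has degree at most }\max\{3-t,1\}.
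\end{equation}
A sample from a tree in $\Tbin$ is almost surely generic. Indeed, the countably many branch points are not atoms, and almost surely only atoms are repeated.

\begin{lemma}[shapes and patterns]\label{l:shape}
Let $u=(u_1,\ldots,u_m)$ be generic in a binary tree $T$.
\begin{enumerate}[(i)]
\item Any four entries, no three of which are equal, satisfy one of the three splits.
\item The shape and the pattern of $u$ determine each other, by a rule that does not depend on $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i)} Otherwise all four triples have the same median $v$. If $t\le2$ of the four entries equal $v$, the other $4-t$ lie in distinct components at $v$ by (H3). This contradicts \eqref{e:deg}.

\pstep{(ii)} Let $C$ be the shape. It has a homomorphism to $T$ which fixes the $u_i$, so every split of four entries in $T$ also holds in $C$. If a split holds in $C$, then no three of its entries are equal. By (i), some split of these entries holds in $T$, hence in $C$, and it must be the given one. Thus $u$ has the same pattern in $C$ as in $T$.

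It remains to recall why a cladogram is determined by its pattern. The equalities tell which labels share a leaf, and on at most three given leaves there is only one tree. With more leaves, two leaves $a,b$ have a common neighbour if and only if $ab\spl de$ for all distinct other leaves $d,e$. Such a pair exists. Delete $a$, recover the smaller cladogram by induction, and attach $a$ to the edge that ends in $b$.
\end{proof}

In particular, \emph{the sample shape topology is the topology induced by the pattern laws}.

\section{Medians of a random sample}\label{S:hit}

In this section we prove the estimate on which the paper rests. The trees need not be binary. For a sequence $u$ in $T$, put
\[
 F_n(u):=\{c(u_i,u_j,u_k): i<j<k\le n\},\qquad F_\infty(u):=\bigcup_{n}F_n(u).
\]

\begin{lemma}[five points]\label{l:five}
For any $x,y_1,\ldots,y_5\in T$ there are distinct indices $a,b,k,l$ such that $c(y_a,y_b,y_k)\in[x,y_l]$.
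\end{lemma}

\begin{proof}
Half-spaces which omit $x$ do not cross, so any two of them are nested or disjoint. The non-empty sets $\{i: y_i\in H\}$, for such half-spaces $H$, are therefore among the clusters (sets of leaves below a vertex) of some rooted binary tree with leaves $1,\ldots,5$. One child of the root has a cluster $L$ with at least three elements. Choose $a$ and $b$ below different children of that vertex, $l\in L\setminus\{a,b\}$ and $k\notin L$. Every cluster which contains two of $a,b,k$ contains $L$, and hence $l$. So no half-space contains $c(y_a,y_b,y_k)$ while omitting both $x$ and $y_l$. Now apply (H1) to complements.
\end{proof}

\begin{proposition}[hitting estimate]\label{p:hit}
Let $(T,c,\mu)$ be an algebraic measure tree, and let $U_0,U_1,\ldots$ be independent with law $\mu$. Write $U=(U_i)_{i\ge1}$. For all $x\in T$ and $n\in\N$,
\[
 \Prob\bigl([x,U_0]\cap F_n(U)=\emptyset\bigr)\le\frac4{n+1}.
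\]
\end{proposition}

\begin{proof}
Call $l\in\{0,\ldots,n\}$ \emph{bad} if $[x,U_l]$ contains no median $c(U_a,U_b,U_k)$ with distinct $a,b,k\in\{0,\ldots,n\}\setminus\{l\}$. By Lemma~\ref{l:five}, at most four indices are bad. By symmetry, all $n+1$ indices are equally likely to be bad.
\end{proof}

The next lemma carries this estimate over from pairs to quadruples.

\begin{lemma}[from intervals to splits]\label{l:closure}
Let $F=F_n(u)$, where $n\le\infty$.
\begin{enumerate}[(i)]
\item If $v=c(x_1,x_2,x_3)$ and each $[x_i,v]$ meets $F$, then $v\in F$.
\item If $x_1x_2\spl x_3x_4$ and $[x_i,x_j]$ meets $F$ for all $i\ne j$, then the central interval meets $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i)} Suppose $v\notin F$. Then $F$ meets each $[x_i,v)$. By (H3) and (H4), it meets three distinct components at $v$. These are half-spaces, so each contains some $u_j$ with $j\le n$. The median of the three entries so obtained is $v$. Hence $v\in F$ after all.

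\pstep{(ii)} Suppose the central interval $[p,q]$ misses $F$. Call $x_i$ \emph{near} if $[x_i,p]$ misses $F$. By Lemma~\ref{l:half}(i), it is equivalent that $[x_i,q]$ misses $F$. Each of the four triples has median $p$ or $q$, so by (i) each triple contains a near point. Hence there are near points $x_i,x_j$ with $i\ne j$. But then $[x_i,x_j]\subseteq[x_i,p]\cup[p,x_j]$ misses $F$.
\end{proof}

\section{Coding by measures on a Cantor cube}\label{S:cube}

In this section we pass from measures on a cube to trees (Subsection~\ref{s:tree}) and from trees to such measures (Subsection~\ref{s:code}). We then deduce compactness and reconstruction for sample shapes (Subsection~\ref{s:compact}).

Let $I$ be the set of ordered triples of distinct positive integers, and let $I_n$ be the finite set of those with entries at most $n$. Equip $\Omega:=\{0,1\}^I$ with the product topology and the coordinatewise majority $\maj\colon\Omega^3\to\Omega$.

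\subsection{The tree of a non-crossing measure}\label{s:tree}
Call a probability measure $\lambda$ on $\Omega$ \emph{non-crossing} if, for any two coordinates, one of the four possible pairs of values has probability zero. These events are open and closed, so weak limits of non-crossing measures are non-crossing. Define
\[
 T_\lambda:=\bigl\{x\in\Omega:\ \lambda(\{y: y_\alpha=x_\alpha,\ y_\beta=x_\beta\})>0\text{ for all }\alpha,\beta\in I\bigr\}.
\]

\begin{lemma}[the tree $T_\lambda$]\label{l:tree}
Let $\lambda$ be non-crossing.
\begin{enumerate}[(i)]
\item $(T_\lambda,\maj,\lambda)$ is an algebraic measure tree. Its topology is the product topology, in which it is compact. Each of its splits is witnessed by a coordinate.
\item Suppose that almost surely $V_1,\ldots,V_4$, sampled from $\lambda$, satisfy a split or contain three equal points. Then $T_\lambda$ is binary and all atoms of $\lambda$ are leaves.
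\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i)} The complement of $T_\lambda$ is a countable union of open null sets, so $T_\lambda$ is compact and has full measure. On any two coordinates, $\maj(x,y,z)$ agrees with one of $x,y,z$. Hence $T_\lambda$ is closed under $\maj$, and (BPM1)--(BPM3) hold coordinatewise.

The \emph{coordinate half-spaces} $\{x\in T_\lambda:x_\alpha=a\}$ separate points, do not cross, and satisfy \eqref{e:maj}. Given $x,y,z,w$, they therefore witness at most one of the three splits. After permuting $x,y,z$, they witness neither $xz\spl yw$ nor $xw\spl yz$. Then $\maj(x,y,z)=\maj(x,y,w)$, which proves (BPM4). By Lemma~\ref{l:split}(ii), every split is witnessed by a coordinate.

For order separability, let $H$ be a coordinate half-space such that $H$ and $H^c:=T_\lambda\setminus H$ are non-empty. Every coordinate is constant on $H$ or on $H^c$. Let $g_\beta$ be the value of coordinate $\beta$ on $H$ if it is constant there, and its value on $H^c$ otherwise. This defines $g\in\Omega$. On any two coordinates, $g$ agrees with a point of $T_\lambda$: with any point of $H^c$ if neither coordinate is constant on $H$, and with a suitable point of $H$ otherwise. So $g\in T_\lambda$, and then $g\in H$. For $x\in H$ and $y\in H^c$ we have $g_\beta\in\{x_\beta,y_\beta\}$ for all $\beta$, and hence $g\in[x,y)$. The countably many points $g$ thus form a set $D$ as required.

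This also shows, with (H1), that $H^c=\Sub_g(y)$ is a component. Conversely, components are open in the product topology because $\maj$ is continuous. So the two topologies agree.

\pstep{(ii)} Every component $\Sub_v(x)$ has positive mass, since by (H1) it contains a coordinate half-space which contains $x$. If there were four components at $v$, then with positive probability $V_1,\ldots,V_4$ would lie in four different ones. If $v$ were an atom with two components, then with positive probability $V_1=V_2=v$, while $V_3,V_4$ lie in different ones. In both cases no three points are equal, and no split holds because all four medians equal $v$.
\end{proof}

\subsection{The coding map}\label{s:code}
Let $(T,c,\mu)\in\Tbin$, and let $u$ be an infinite generic sequence in $T$. For $(i,j,k)\in I$ put
\begin{equation}\label{e:H}
 H_{ijk}:=\begin{cases}
 T\setminus\{u_i\}&\text{if }u_i=u_j=u_k,\\
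 \{x: xu_i\spl u_ju_k\}&\text{otherwise.}
 \end{cases}
\end{equation}
The non-empty sets among $H_{ijk},H_{jki},H_{kij}$ are exactly the components at $v=c(u_i,u_j,u_k)$. Indeed, if $t\le2$ of the three points equal $v$, then Lemma~\ref{l:split}(iii) and (H3) give $3-t$ distinct components, and by \eqref{e:deg} there are no others. If $t=3$, then $v$ is a leaf. Define
\[
 \phi_u\colon T\to\Omega,\quad \phi_u(x):=(\one_{H_\alpha}(x))_{\alpha\in I},
 \qquad\text{and}\qquad \lambda_u:=(\phi_u)_*\mu .
\]
By Lemma~\ref{l:half}, $\phi_u$ is a measurable map which sends medians to majorities, and $\lambda_u$ is non-crossing. Moreover,
\begin{equation}\label{e:coord}
 \text{every component at a point of $F_n(u)$ equals $H_\alpha$ for some $\alpha\in I_n$.}
\end{equation}

\begin{lemma}[the coding is an embedding]\label{l:embed}
For almost every sample $U$, a restriction of $\phi_U$ is an embedding of $(T,c,\mu)$ in $(T_{\lambda_U},\maj,\lambda_U)$.
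\end{lemma}

\begin{proof}
Let $F:=F_\infty(U)$ and
\[
 A:=\{y\in T: [y,z]\cap F\neq\emptyset\text{ for all }z\neq y\}.
\]
By (H2) and \eqref{e:coord}, $\phi_U$ is injective on $A$. Clearly $F\subseteq A$. By Lemma~\ref{l:closure}(i), the median of three points of $A$ is one of these points or lies in $F$. So $A$ is a subtree.

If $z\ne y$ and $[y,z]$ misses $F$, choose $d\in D\cap[z,y)$. Then $[d,y]\subseteq[y,z]$ by (H1). Therefore
\[
 T\setminus A=\bigcup_{d\in D}\{y\ne d: [d,y]\cap F=\emptyset\}.
\]
This set is Borel, and it is almost surely null by Proposition~\ref{p:hit} and Fubini's theorem. Restrict $\phi_U$ to the subtree $A\cap\phi_U^{-1}(T_{\lambda_U})$, which has full measure.
\end{proof}

\subsection{Compactness and reconstruction}\label{s:compact}

\begin{proposition}[compactness]\label{p:compact}
Every sequence in $\Tbin$ has a subsequence whose pattern laws converge to those of an element of $\Tbin$.
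\end{proposition}

\begin{proof}
\emph{Choice of a coding.} For $(T,c,\mu)\in\Tbin$, let
\[
 e_N(u):=\mu^{\otimes2}\bigl(\{(x,y):[x,y]\cap F_N(u)=\emptyset\}\bigr).
\]
By Proposition~\ref{p:hit}, $\Exp\sum_{k\ge1}2^ke_{4^k}(U)<4$ for a sample $U$. So there is a generic $u$ with $e_{4^k}(u)\le 2^{2-k}$ for all $k\geq1$. Fix such a $u$.

Fix also $m\in\N$. For a point of $\Omega^m$, define $Q_N$ like the pattern, but using only the coordinates in $I_N$. That is, we record an equality if two points agree on $I_N$, and a split if a coordinate in $I_N$ witnesses it. If all intervals $[x_i,x_j]$ with $i\neq j$ meet $F_N(u)$, then (H2), Lemma~\ref{l:closure}(ii) and \eqref{e:coord} give
\[
 Q(x_1,\ldots,x_m)=Q_N(\phi_u(x_1),\ldots,\phi_u(x_m)).
\]
Hence, for every possible value $\mathfrak q$ and every $k$,
\begin{equation}\label{e:approx}
 \bigl|\mu^{\otimes m}(Q=\mathfrak q)-\lambda_u^{\otimes m}(Q_{4^k}=\mathfrak q)\bigr|\le\binom m2 2^{2-k}.
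\end{equation}

\pstep{Passage to the limit.} Given $(T_n,c_n,\mu_n)\in\Tbin$, $n\in\N$, let $\lambda_n$ be the measures chosen in this way. Since $\Omega$ is compact and metrizable, we may pass to a subsequence with $\lambda_n\to\lambda$ weakly. The limit is non-crossing. The sets $\{Q_N=\mathfrak q\}$ are open and closed, and by Lemma~\ref{l:tree}(i), $Q_N$ eventually equals $Q$ at each point of $T_\lambda^m$. Letting first $n\to\infty$ and then $k\to\infty$ in \eqref{e:approx}, we obtain
\[
 \mu_n^{\otimes m}(Q=\mathfrak q)\longrightarrow\lambda^{\otimes m}(Q=\mathfrak q).
\]
The hypothesis of Lemma~\ref{l:tree}(ii) concerns only the pattern law for $m=4$. It holds for each $\mu_n$ by Lemma~\ref{l:shape}(i), and therefore for $\lambda$. So $(T_\lambda,\maj,\lambda)\in\Tbin$.
\end{proof}

We now use two classical facts. Let $f$ be a Borel map between standard Borel spaces, and let $B$ be a Borel set. Then $f(B)$ is measurable for the completion of every Borel probability measure \cite[Theorem~21.10]{Kec}. If $f$ is injective on $B$, then $f(B)$ is Borel and $f$ is a Borel isomorphism from $B$ onto $f(B)$ \cite[Corollary~15.2]{Kec}.

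\begin{proposition}[reconstruction]\label{p:reconstruction}
If $(T,c,\mu),(T',c',\mu')\in\Tbin$ have the same pattern laws, then they are equivalent. If both Borel $\sigma$-algebras are standard, there is a measure preserving isomorphism between Borel subtrees of full measure.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:embed}, each tree is equivalent to a compact metrizable tree $T_\lambda$. This tree has the same pattern laws, so it is binary with atoms only on leaves by Lemma~\ref{l:tree}(ii). It therefore suffices to prove the second assertion.

Let $U,U'$ be samples from the two trees. By \eqref{e:H}, for $l>n$ the coordinates of $\phi_U(U_l)$ in $I_n$ are determined by the pattern $Q(U)$. Given $U_1,\ldots,U_n$, these finite vectors are independent, and their law is the marginal of $\lambda_U$ on $\{0,1\}^{I_n}$. By the law of large numbers, $\lambda_U$ is almost surely a measurable function of $Q(U)$, and this function does not depend on the tree. So $\lambda_U$ and $\lambda_{U'}$ have the same law.

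For each tree, take a Borel set of full measure of sequences for which Lemma~\ref{l:embed} holds. The images of these two sets in the space of probability measures on $\Omega$ have full measure for the common law, so they intersect. We thus obtain a single measure $\lambda$ and embeddings $\phi\colon A\to T_\lambda$ and $\phi'\colon A'\to T_\lambda$ of the two trees. The set $B:=\phi(A)\cap\phi'(A')$ is a Borel subtree with $\lambda(B)=1$. The required isomorphism is $(\phi')^{-1}\circ\phi$, from $\phi^{-1}(B)$ onto $(\phi')^{-1}(B)$.
\end{proof}

\section{Equivalence of the topologies}\label{S:topo}

In this section we show that the laws of masses and of distances are continuous in the sample shape topology, and that each of them determines the pattern laws. Throughout, $V$ is a sample from $(T,c,\mu)\in\Tbin$.

\begin{proposition}[masses and distances from patterns]\label{p:cont}
For each $m$, the laws of the mass array and of the distance matrix of $V_1,\ldots,V_m$ are continuous in the sample shape topology.
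\end{proposition}

\begin{proof}
Let $W_1,W_2,W_3$ be further independent points with law $\mu$. For distinct $i,j,k$, almost surely,
\begin{align*}
 \eta(V_i,V_j,V_k)&=\Prob\bigl(\text{the split }W_1V_i\spl V_jV_k\text{ holds}\bigm|V\bigr),\\
 \nu([V_i,V_j])&=\Prob\bigl(\text{no split }W_aW_b\spl V_iV_j\text{ with }a\ne b\text{ holds}\bigm|V\bigr),\\
 \nu(\{V_i\})&=\Prob\bigl(\text{at least two of }W_1,W_2,W_3\text{ equal }V_i\bigm|V\bigr).
\end{align*}
The first line is Lemma~\ref{l:split}(iii), and the second is (H1). The third follows from (H3), since by \eqref{e:deg} the median of $W_1,W_2,W_3$ can equal $V_i$ only if two of them do.

As $r(V_i,V_i)=0$, each entry of the two arrays is thus the conditional expectation, given $V$, of a function of the pattern of $(V_1,\ldots,V_m,W_1,W_2,W_3)$. In a product of entries, use an independent copy of $(W_1,W_2,W_3)$ for each factor. This writes every mixed moment as the expectation of a fixed function of the pattern of a finite sample. So all mixed moments are continuous. The entries lie in $[0,1]$, and the claim follows from the Weierstrass approximation theorem.
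\end{proof}

\begin{proposition}[patterns from masses or distances]\label{p:read}
Almost surely, the following are equivalent.
\begin{enumerate}[1.]
\item $V_1V_2\spl V_3V_4$.
\item $r(V_1,V_2)+r(V_3,V_4)<r(V_1,V_3)+r(V_2,V_4)$.
\item $\eta(V_1,V_2,V_3)<\eta(V_1,V_4,V_3)$.
\end{enumerate}
Moreover, almost surely, $V_1\ne V_2$ if and only if $V_1V_k\spl V_2V_l$ for some distinct $k,l>2$.
\end{proposition}

\begin{proof}
\emph{``1\,$\Leftrightarrow$\,2''.} We have $\one_{[x,y]}(v)=1-\sum_S\one_S(x)\one_S(y)$, where $S$ runs over the components at $v$. The terms $\nu(\{V_i\})$ cancel, so with $s_i:=\one_S(V_i)$,
\[
 r(V_1,V_3)+r(V_2,V_4)-r(V_1,V_2)-r(V_3,V_4)
 =\int_T\sum_{S\text{ at }v}(s_1-s_4)(s_2-s_3)\,\nu(\mathrm dv).
\]
The summand is $1$ if $S$ witnesses $V_1V_2\spl V_3V_4$, it is $-1$ if $S$ witnesses $V_1V_3\spl V_2V_4$, and it is $0$ otherwise. Hence the integral is non-positive if 1 fails. If 1 holds, it is at least the $\nu$-mass of the central interval.

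This mass is almost surely positive. Indeed, let $U$ be a sample independent of $V$. By Proposition~\ref{p:hit} and Lemma~\ref{l:closure}(ii), the central interval almost surely meets $F_\infty(U)$. But $F_\infty(U)$ consists of countably many points, each with law $\nu$ and independent of $V$. So it almost surely misses the central interval if that is $\nu$-null.

\pstep{``1\,$\Leftrightarrow$\,3''.} Condition on $V_1,V_3,V_4$. The half-spaces which contain $V_1$ but not $V_3$ do not cross, so they are nested. Write $w\prec z$ if one of them contains $w$ but not $z$, and $w\preceq z$ if $z\prec w$ fails. Then $\preceq$ is a total preorder, and statement 1 says that $V_2\prec V_4$. By Lemma~\ref{l:split}(iii),
\[
 G(z):=\eta(V_1,z,V_3)=\mu(\{w: w\prec z\}).
\]
This function is non-decreasing, so 3 implies 1. For the converse we need that
\[
 N:=\{y: y\prec V_4,\ G(y)=G(V_4)\}
\]
is null. For $y\in N$, the set $\{w\in N: y\preceq w\}$ has mass at most $G(V_4)-G(y)=0$. As the preorder is total, $\mu(N)^2\le2\mu^{\otimes2}(\{(y,w)\in N^2:y\preceq w\})=0$.

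\pstep{``Moreover''.} Let $\D$ be as in Lemma~\ref{l:count}. Almost surely, each member of $\D$, and each complement of a member, contains $V_i$ either for no index $i$ or for infinitely many. If $V_1\ne V_2$, choose $S\in\D$ which separates them. Then choose $k,l>2$ with $V_k$ on the side of $V_1$ and $V_l$ on the side of $V_2$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:shape}, the sample shape topology is induced by the map which sends a tree to its sequence of pattern laws. This map takes values in a metrizable space. It is injective by Proposition~\ref{p:reconstruction}, and its image is compact by Proposition~\ref{p:compact}. So the sample shape topology is compact and metrizable.

Each of the other two topologies is induced by a map into a Hausdorff space, namely the sequence of laws of the mass arrays or of the distance matrices. These maps are continuous for the sample shape topology by Proposition~\ref{p:cont}. By Proposition~\ref{p:read} and exchangeability, the pattern of an infinite sample is almost surely a fixed measurable function of its mass array, and also of its distance matrix. So both maps determine the pattern laws, and are injective. A continuous injection from a compact space into a Hausdorff space is a homeomorphism onto its image. Hence the three topologies are equal.
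\end{proof}

\end{document}
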